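\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Example}{Example}[section]
\newenvironment{Proof}[1][]{\par\noindent\textbf{Proof#1.}}{\hfill$\square$\medskip}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}

\title{When Do Two Derived Completions Agree?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A homomorphism $A\to B$ of commutative $S$-algebras provides every $A$-module $M$ with a cosimplicial resolution by $B$-modules. Its total spectrum is the derived completion $M^\wedge_B$ studied by Carlsson in \cite{C}. In computations one wants to exchange $B$ for a more convenient algebra, and the main theorem of that paper, \cite[Theorem 6.1]{C}, permits this in one situation. If $A\to B\stackrel f\to C$ are $(-1)$-connected, $\pi_0A\to\pi_0B$ is onto and $\pi_0f$ is an isomorphism, then $M^\wedge_B\to M^\wedge_C$ is an equivalence. (One must take $M$ bounded below; see Example \ref{ku}.) In this paper we replace these hypotheses by a condition which is both necessary and sufficient, and we determine what it means in geometric terms.

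Let $\I$ be the fiber of $A\to B$. The \emph{exponent} $\nu(B/A)$ is the least $n\ge1$ such that $\I^{\wedge n}\wedge_AM\to M$ is zero on homotopy groups for all $M$, or $\infty$ if there is none. Our results are as follows.

\begin{itemize}
\item For arbitrary $A\to B\to C$, the map $M^\wedge_B\to M^\wedge_C$ is an equivalence for all $M$ if and only if $\nu(B\wedge_AC/B)<\infty$. For $(-1)$-connected algebras, it is an equivalence for all bounded below $M$ if and only if the ring homomorphism
$$\pi_0B\longrightarrow\pi_0B\otimes_{\pi_0A}\pi_0C$$
has finite exponent. In each case one module serves as a test. This is Theorem \ref{main}.

\item A homomorphism $A\to B$ satisfies effective descent for modules if and only if it has finite exponent (Theorem \ref{descent}). This is the derived counterpart of the theorem of Olivier and Joyal--Tierney that the effective descent morphisms of rings are the pure ones; see \cite{Me}.

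\item Let $R$ be a Noetherian ring which is semilocal, or is J-2 and of finite dimension. (J-2 means that finitely generated $R$-algebras have open regular locus, as is the case for excellent rings.) An arbitrary homomorphism $R\to R'$ has finite exponent if and only if discrete valuations lift along it (Theorem \ref{valuative}). Hence, among algebras whose $\pi_0$ is of this kind, the completion functor on bounded below modules determines, and is determined by, the discrete valuations of $\pi_0A$ which lift (Corollary \ref{classify}). Neither J-2 nor finite dimension can be omitted.

\item If $R$ is finite and torsion free of rank $e$ over a complete regular local ring of dimension $d\geq1$, then every finite exponent over $R$ is at most $d+e-1$. This is optimal for all $d$ and $e$ (Theorem \ref{sharp}). In particular $(\overline{\fa})^{d+e-1}\subseteq\fa$ for every ideal $\fa$, where the bar denotes integral closure.
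\end{itemize}

Several sufficient conditions for invariance are already known. Bousfield \cite[\S6]{Bo} worked over the sphere, and Mantovani \cite{Man} and Bachmann--{\O}stv{\ae}r \cite[\S2]{BO} treat more general categories under hypotheses such as idempotence of $\pi_0B$. Mathew's descendable maps \cite{Mat}, for which some $\I^{\wedge n}\to A$ is null, satisfy descent, and they include the finite type $h$-covers of Noetherian rings \cite{BS}. The closest work is that of Mao and Mondal \cite[\S5]{MM}, whose ``weak phantom descendability'' amounts here to finiteness of the exponent. They prove that it implies descent, crediting Burklund for the case of phantom descendable maps, and that the condition on $\pi_0$ implies completeness of bounded below modules. The sufficiency statements in the first two items are thus essentially theirs, and we reprove them for convenience. To our knowledge the converses are new.

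On the algebraic side, Diembeck \cite{D} shows that the descendability indices of proper birational maps to a quasi-excellent or local ring are bounded, and that for a reduced plane curve singularity their supremum is the multiplicity. Ma, McDonald, R.G. and Schwede \cite{MMRS} prove a uniform Brian\c con--Skoda theorem, with no explicit constant, for reduced quasi-excellent rings of finite dimension. The quasi-excellent and semilocal cases of our third item are close to these results. We allow arbitrary covers, assume nothing about formal fibers, and obtain the optimal constant in all dimensions. One point remains open. In equal characteristic $e$ is essentially the Hilbert--Samuel multiplicity, but in mixed characteristic it may be larger, and we do not know whether the bound $d+e-1$ then holds with the multiplicity.

Section 2 collects the formal properties of completions and exponents, and Section 3 proves the descent theorem. Section 4 is devoted to Noetherian rings. The main theorem is proved in Section 5, and Section 6 gives examples showing that the statements are sharp.

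\section{Preliminaries}

\subsection{Completions}

All constructions are derived, and take place in the stable $\infty$-category $\Mod_A$. All rings and algebras are commutative. We identify a ring $R$ with its Eilenberg--MacLane spectrum, so that $\wedge_R$ is the derived tensor product of complexes; $\otimes_R$ is the ordinary one. Perfect modules are the compact ones. They are dualizable, and every module is a filtered colimit of them.

Write $\mathcal T_A^\cdot(M;B)$ for the cosimplicial module $p\mapsto B^{\wedge(p+1)}\wedge_AM$, so that $M^\wedge_B=\Tot\mathcal T_A^\cdot(M;B)$. We call $M$ \emph{$B$-complete} if $M\to M^\wedge_B$ is an equivalence. Let $j_n:\I^{\wedge n}\to A$ be the $n$-th smash power of $\I\to A$. We use three standard facts.
\begin{itemize}
\item The fiber of $M\to\Tot^{n-1}\mathcal T^\cdot_A(M;B)$ is $\I^{\wedge n}\wedge_AM$, compatibly in $n$ \cite[Corollary 6.7]{C}. So $M$ is $B$-complete if and only if $\holim_n\I^{\wedge n}\wedge_AM\simeq *$.
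\item Every $B$-module is $B$-complete, and completion preserves cofiber sequences \cite[Proposition 3.2]{C}.
\item If $N$ is a module over an $A$-algebra $A'$, then
\begin{equation}\label{bc}
\mathcal T^\cdot_A(N;B)\simeq\mathcal T^\cdot_{A'}(N;A'\wedge_AB).
\end{equation}
\end{itemize}

\subsection{Exponents}

A class $x\in\pi_0P$, where $P$ is an $A$-module, \emph{dies in} an $A$-algebra $D$ if its image in $\pi_0(D\wedge_AP)$ is zero. It \emph{annihilates} a module $N$ if the module map $x\wedge N:N\to P\wedge_AN$ is null. Then $x$ dies in $D$ if and only if it annihilates $D$, and in that case it annihilates every $D$-module.

\begin{Lemma}\label{filter}
If $N$ has a filtration with $n$ subquotients, each annihilated by $x$, then $x^{\wedge n}$ annihilates $N$ and all retracts of $N$.
\end{Lemma}
\begin{Proof}
Let $N'\to N\to N''$ be a cofiber sequence. If $y\in\pi_0Q$ annihilates $N''$, then $y\wedge N$ factors through $Q\wedge_AN'$. If also $x$ annihilates $N'$, it follows that $x\wedge y$ annihilates $N$. Now use induction.
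\end{Proof}

\begin{Lemma}\label{exponent}
The following are equivalent.
\begin{enumerate}
\item $\nu(B/A)\le n$.
\item If $x_i\in\pi_0M_i$ dies in $B$ for $1\le i\le n$, then $x_1\wedge\dots\wedge x_n=0$.
\item If $P$ is perfect and $x\in\pi_0P$ dies in $B$, then $x^{\wedge n}=0$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
A class in $\pi_0M$ dies in $B$ exactly when it lifts to $\I\wedge_AM$, so (1) implies (2), which implies (3). Assume (3), and write $\I$ as a filtered colimit of perfect modules $Q_\alpha$. The map $q_\alpha:Q_\alpha\to A$ is a class in the dual of $Q_\alpha$ which dies in $B$. Hence $q_\alpha^{\wedge n}$ is null. Since $\pi_*(\I^{\wedge n}\wedge_AM)$ is the colimit of the groups $\pi_*(Q_\alpha^{\wedge n}\wedge_AM)$, we obtain (1).
\end{Proof}

\begin{Corollary}\label{formal}
\begin{enumerate}
\item For $A\to B\to C$ we have $\nu(B/A)\le\nu(C/A)\le\nu(B/A)\,\nu(C/B)$.
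\item If $R\to R'$ is a ring homomorphism of exponent $n<\infty$ and $E$ is an $R$-algebra, then the kernel $K$ of $E\to E\otimes_RR'$ satisfies $K^n=0$.
\item Faithfully flat homomorphisms have exponent $1$, and $\nu((R/\fa)/R)$ is the least $n\geq1$ with $\fa^n=0$.
\end{enumerate}
\end{Corollary}
\begin{Proof}
Part (1) and the first half of (3) are immediate from Lemma \ref{exponent}(3). For (2), take $M_i=E$ in Lemma \ref{exponent}(2) and multiply. The second half of (3) follows from (2) and from Lemma \ref{filter} applied to the $\fa$-adic filtration.
\end{Proof}

\section{Completeness and descent}

Let $A^\vee$ be the $A$-module representing the functor $M\mapsto\Hom(\pi_0M,\QZ)$, and let $\Theta_A$ be the wedge of countably many copies of $A^\vee$. For a ring $R$ we have $R^\vee=\Hom(R,\QZ)$, so $\Theta_R$ is an ordinary module.

\begin{Theorem}\label{descent}
For any homomorphism $A\to B$ of commutative $S$-algebras, the following are equivalent.
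\begin{enumerate}
\item $\nu(B/A)<\infty$.
\item The functor $\Mod_A\to\Tot\big(p\mapsto\Mod_{B^{\wedge(p+1)}}\big)$ is an equivalence.
\item Every $A$-module is $B$-complete.
\item $\Theta_A$ is $B$-complete.
\end{enumerate}
\end{Theorem}

The proof that (4) implies (1) combines character duality, as in \cite{Me}, with a direct sum device which goes back to Emmanouil \cite{E}.

\begin{Lemma}\label{tower}
Let $\{G_n\}_{n\geq0}$ be a tower of abelian groups. If $\lim$ and $\lim^1$ vanish on the tower $\{\bigoplus_{\mathbb N}G_n\}$, then $G_n\to G_0$ is zero for some $n$.
\end{Lemma}
\begin{Proof}
Suppose that for each $n$ there is $g_n\in G_n$ with nonzero image in $G_0$. The operator $\partial=1-\mathrm{shift}$ is bijective on $\prod_n\bigoplus_{\mathbb N}G_n$, and hence injective on $\prod_nG_n$. Solve $\partial h=\gamma$, where the $n$-th component of $\gamma$ is $g_n$ placed in the $n$-th summand. Projecting to the $m$-th summand gives an equation in $\prod_nG_n$. Its unique solution consists of the images of $g_m$ in positions $n\le m$, and of zeros elsewhere. Thus every coordinate of $h_0\in\bigoplus_{\mathbb N}G_0$ is nonzero, which is absurd.
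\end{Proof}

\begin{Proof}[ (of Theorem \ref{descent})]
The functor in (2) has right adjoint $\Tot$, and the unit of the adjunction is $M\to M^\wedge_B$. So (2) implies (3), which implies (4).

Assume (4). By the Milnor sequence, Lemma \ref{tower} applies to $G_n=\pi_0(\I^{\wedge n}\wedge_AA^\vee)$. Hence $j_n\wedge A^\vee$ is zero on $\pi_0$ for some $n$. Any nonzero $x\in\pi_0M$ has nonzero image under some character of $\pi_0M$, and therefore under some map $M\to A^\vee$. By naturality $x$ does not lift to $\I^{\wedge n}\wedge_AM$. Suspending $M$ handles the other degrees, and (1) follows.

Finally suppose $\nu(B/A)=n$. Any $n$ consecutive maps in the tower $\{\I^{\wedge m}\wedge_AM\}$ compose to zero on homotopy. So (3) holds, and the unit is an equivalence. Let $N^\cdot$ be an object of the target in (2), and put $X_m=\Tot^mN^\cdot$. The cosimplicial module $B\wedge_AN^\cdot$ is split, with total spectrum $N^0$. To see that the counit is an equivalence, it therefore suffices to show that
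\begin{equation}\label{commute}
P\wedge_A\holim X_m\longrightarrow\holim(P\wedge_AX_m)
\end{equation}
is an equivalence for every module $P$.

The modules $K$ for which the tower $\{K\wedge_AX_m\}$ is pro-constant form a thick ideal, which contains $B$ by the splitting \cite[\S3]{Mat}. It therefore contains the cofiber $A_r$ of $j_r$. Put $L_r=\holim_m(A_r\wedge_AX_m)$. For any module $Z$, the map $\pi_*Z\to\pi_*(A_n\wedge_AZ)$ is injective. Its image equals the image of $\pi_*(A_{2n}\wedge_AZ)$, because $\I^{\wedge2n}\wedge_AZ\to\I^{\wedge n}\wedge_AZ$ is zero on homotopy. Hence $\{\pi_*(P\wedge_AX_m)\}$ is pro-isomorphic, naturally in $P$, to the constant tower on the image of $\pi_*(P\wedge_AL_{2n})\to\pi_*(P\wedge_AL_n)$. It follows that both sides of (\ref{commute}) are exact functors of $P$ which preserve wedges. They agree for $P=A$, hence for all $P$.
\end{Proof}

\section{The case of rings}

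We abbreviate ``discrete valuation ring'' to DVR.

\begin{Definition}
Let $R\to R'$ be a ring homomorphism. A homomorphism from $R$ to a DVR $V$ \emph{lifts to $R'$} if there is a valuation ring $W$ dominating $V$ such that $R\to W$ factors through $R'$.

Now let $R$ be Noetherian. We call $R\to R'$ a \emph{$v$-cover} if every homomorphism from $R$ to a DVR lifts. A class $x\in\pi_0P$, with $P$ perfect, is \emph{$v$-null} if it dies in every DVR over $R$. We write $\nu(R)$ for the least $n\ge1$ such that $x^{\wedge n}=0$ for all $v$-null classes $x$, or $\infty$ if there is none.
\end{Definition}

This section proves two theorems. No finiteness condition is placed on $R'$ in either.

\begin{Theorem}\label{valuative}
Let $R$ be Noetherian, and either semilocal or J-2 of finite Krull dimension. Then $\nu(R)<\infty$. For a ring homomorphism $R\to R'$ the following are equivalent: it is a $v$-cover; its exponent is at most $\nu(R)$; its exponent is finite; it is descendable.
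\end{Theorem}

\begin{Theorem}\label{sharp}
Let $T$ be a complete regular local ring of dimension $d\ge1$, and let $R$ be a finite $T$-algebra which is torsion free of rank $e\geq 1$. Then $\nu(R)\le d+e-1$. For every $T$ and $e$, equality holds for some $R$.
\end{Theorem}

If $R$ is an unmixed complete local ring containing a field, with infinite residue field, one may take for $T$ the power series ring on a minimal reduction of the maximal ideal. Then $e$ is the Hilbert--Samuel multiplicity.

\subsection{Valuations}

\begin{Lemma}\label{lift}
Let $R$ and $R_1$ be algebras over a ring $R_0$, and suppose that $R\to R\otimes_{R_0}R_1$ has finite exponent $n$. Then every homomorphism from $R_0$ to a DVR which lifts to $R$ also lifts to $R_1$.
\end{Lemma}
\begin{Proof}
Let $V$ be the DVR and $t$ a uniformizer. Put $D=V\otimes_{R_0}R_1$, and let $\bar D$ be $D$ modulo its $t$-power torsion. Suppose $t$ lies in a prime $\fq$ of $\bar D$, and choose a minimal prime $\fq_0\subseteq\fq$. As $t$ is a nonzerodivisor, $t\notin\fq_0$. Any valuation ring dominating $(\bar D/\fq_0)_\fq$ then provides a lift to $R_1$.

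Otherwise $t^a(1-tu)=0$ in $D$ for some $a$ and $u$, so $t^a\in t^mD$ for all $m$. Let $R\to W$ be a lift to $R$. Corollary \ref{formal}(2), applied to $E=W/t^mW$, gives $t^{an}\in t^mW$. This is impossible for $m>an$.
\end{Proof}

Represent a perfect $R$-module $P$ by a bounded complex of finitely generated projectives, and put $N=\mathrm{coker}(P_1\to P_0)$. A class $x\in\pi_0P$ dies in a ring $D$ if and only if its image in $N\otimes_RD$ vanishes. In particular this can be checked in the local rings of $D$.

\begin{Lemma}\label{vnull}
Let $R$ be Noetherian.
\begin{enumerate}
\item If a class $x$ in a perfect module does not die in some valuation ring $W$ over $R$, then it does not die in some DVR with the same center on $R$.
\item Every $v$-cover has exponent at most $\nu(R)$, and there is a $v$-cover $R\to R^v$ of exponent $\nu(R)$.
\item If $\nu(R)$ is finite, then $(\overline\fa)^{\nu(R)}\subseteq\fa$ for every ideal $\fa$.
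\item $\nu(R)\le\nu(R'/R)\,\nu(R')$ for every Noetherian $R$-algebra $R'$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
(1) The module $N\otimes_RW$ is a finite sum of modules $W/a_iW$, and such a decomposition is defined over a finitely generated $R$-subalgebra $R_1\subseteq W$. Some coordinate $x_i\in R_1$ of $x$ is not in $a_iW$. Then $x_i\ne0$, and $b=a_i/x_i$ lies in the maximal ideal of $W$. The localization of $R_1[b]$ at the center of $W$ is a Noetherian local domain, so it is dominated by a DVR $V$. (For a field $k$, take $k[[t]]$.) Since $b$ is not a unit of $V$, we have $x_i\notin a_iV$.

(2) A valuation ring dominating a DVR is faithfully flat over it, so a class which dies in a $v$-cover is $v$-null. Let $R^v$ be the product of all valuation rings of the residue fields of $R$ which contain the image of $R$. This is a $v$-cover. Every $v$-null class dies in it, by (1) and the finite presentation of $N$.

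(3) We have $\overline\fa\subseteq\fa R^v$, so we may apply Corollary \ref{formal}(2) to $E=R/\fa$.

(4) A $v$-null class remains $v$-null over $R'$, so its $\nu(R')$-th power dies in $R'$.
\end{Proof}

\subsection{Blowing up}

Covering a blowup by $d$ affine sets is the classical route to the Brian\c con--Skoda theorem \cite{LT,MMRS}. We need it for classes in perfect complexes.

\begin{Lemma}\label{cover}
Let $T$ be a Noetherian local domain of dimension $d\ge1$. Let $x$ be a class in a perfect module which dies in every DVR $V$ for which $T\to V$ is local. Then there are an ideal $\fa\ne0$ and homogeneous elements $f_1,\dots,f_d$ of positive degree in $\mathcal R=T[\fa X]$ such that the sets $U_i=D_+(f_i)$ cover $Y=\mathrm{Proj}\,\mathcal R$, and $x$ dies in each $\mathcal O(U_i)$.
\end{Lemma}
\begin{Proof}
By Lemma \ref{vnull}(1), $x$ dies in each valuation ring $W$ of the fraction field which dominates $T$. It therefore dies in a finitely generated $T$-subalgebra of $W$. These $W$ form a quasi-compact space. So there are finitely many rings $T_j=T[\fa_j/a_j]$, with $0\ne a_j\in\fa_j$, such that $x$ dies in each $T_j$ and each $W$ contains one of them. Put $\fa=\prod\fa_j$.

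For a closed point $y\in Y$, choose $W$ dominating $\mathcal O_{Y,y}$ and $j$ with $T_j\subseteq W$. The ideal $\fa_j\mathcal O_{Y,y}$ is principal and $\fa_jW=a_jW$, so $a_j$ generates it. Hence $T_j\subseteq\mathcal O_{Y,y}$. Thus $x$ dies in all local rings of $Y$, and so on all affine open sets. The closed fiber of $Y$ has dimension at most $d-1$, so there are $d$ homogeneous elements of positive degree with no common zero on it. By properness they have none on $Y$.
\end{Proof}

We write $\mathcal E\simeq R\Gamma(Y,\mathcal O_Y)$ for the alternating \v Cech complex of this cover. It has $d$ terms, each a finite sum of rings $\mathcal O(U_J)$ in which $x$ dies.

\begin{Proposition}\label{regular}
If $T$ is regular in Lemma \ref{cover}, then $x^{\wedge d}=0$.
\end{Proposition}
\begin{Proof}
By Lemma \ref{filter}, $x^{\wedge d}$ annihilates $\mathcal E$. The unit $T\to\mathcal E$ splits, by an argument of Bhatt (see \cite[Lemma 2.5]{D}). Indeed $\mathcal E$ is a perfect $T$-algebra of generic rank one, so the trace $\mathcal E\to\mathrm{End}_T(\mathcal E)\to T$ sends $1$ to $1$.
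\end{Proof}

For Theorem \ref{sharp} we use big Cohen--Macaulay algebras, that is, algebras on which every system of parameters is a regular sequence. Over a regular local ring they are faithfully flat. Any finite sequence of local homomorphisms of complete local domains, all of equal characteristic or all of mixed characteristic, is covered by a compatible sequence of such algebras. In equal characteristic this is due to Hochster and Huneke \cite[Theorem 3.9]{HH}. In mixed characteristic one takes the completed absolute integral closures, by Bhatt's theorem \cite{Bh}. The use of the Rees algebra in the first step below follows Ma and Schwede \cite{MS}. For plane curves, a filtration like the one in the second step appears in \cite[Theorem 10.2]{D}.

\medskip
\begin{Proof}[ (of Theorem \ref{sharp})]
Let $\m$ be the maximal ideal and $K$ the fraction field of $T$. Choose a finite extension $L$ of $K$ such that all residue fields of $R\otimes_TL$ equal $L$. The normalization $T'$ of $T$ in $L$ is a complete local domain, finite over $T$. The ring $R\otimes_TL$ has a composition series of length $e$, and $R$ acts on the $i$-th factor through a $T$-algebra map $\sigma_i:R\to T'$.

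Let $x$ be $v$-null over $R$. Apply Lemma \ref{cover} over $T'$ to the direct sum of the base changes of $x$ along the $\sigma_i$, obtaining $\mathcal R$, $f_1,\dots,f_d$ and $\mathcal E$. The completion of $\mathcal R$ at its homogeneous maximal ideal $\mathfrak M$ is $\hat{\mathcal R}=\prod_n\fa^nX^n\subseteq T'[[X]]$, a domain of dimension $d+1$. Choose big Cohen--Macaulay algebras $\mathcal B\to\mathcal C\to\mathcal B'$ over the inclusion and projection $T'\to\hat{\mathcal R}\to T'$. Both $\mathcal B$ and $\mathcal B'$ are faithfully flat over $T$. Put $\mathcal M=\mathcal B\wedge_{T'}\mathcal E$.

We first show that $T\to\mathcal M$ has a retraction. The fiber $\mathcal K$ of $T'\to\mathcal E$ is the degree zero part of the extended \v Cech complex $\check C(f_1,\dots,f_d;\mathcal R)$. Therefore $\mathcal B\wedge_{T'}\mathcal K\to\mathcal B\to\mathcal C$ factors through $\check C(f_1,\dots,f_d;\mathcal C)$. The ideal generated by $\m$ and the $f_i$ has radical $\mathfrak M$, so $H^d_\m$ of this last complex is $H^d_{\mathfrak M}(\mathcal C)=0$. Consequently an element of $E=H^d_\m(T)$ which vanishes in $H^d_\m(\mathcal M)$ also vanishes in $H^d_\m(\mathcal C)$. It then vanishes in $H^d_\m(\mathcal B')=E\otimes_T\mathcal B'$, and so it is zero.

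Since $E$ is injective, the injection $E\to H^d_\m(\mathcal M)=\pi_0(\mathcal M\wedge_TE)$ splits. Since $T=R\!\Hom_T(E,E)$, homotopy classes of maps $\mathcal M\to T$ correspond to homomorphisms $\pi_0(\mathcal M\wedge_TE)\to E$. This gives the retraction.

It follows that the $R$-module $R$ is a retract of $R\wedge_T\mathcal M=F\wedge_{T'}\mathcal E$, where $F=R\otimes_T\mathcal B$. As $R$ is torsion free and $\mathcal B$ is flat, $F$ embeds in
$$F\otimes_TK=(R\otimes_TL)\otimes_L(\mathcal B\otimes_TK).$$
The composition series thus induces a filtration of $F$ by $R\otimes_TT'$-modules, with subquotients $F_1,\dots,F_e$, where $R$ acts on $F_i$ through $\sigma_i$. Form the product of this filtration with the filtration of $\mathcal E$ by \v Cech degree. The resulting filtration of $F\wedge_{T'}\mathcal E$ has $d+e-1$ subquotients, each a finite sum of shifts of modules $F_i\wedge_{T'}\mathcal O(U_J)$. Such a module is an $\mathcal O(U_J)$-module on which $R$ acts through $\sigma_i$, so $x$ annihilates it. Lemma \ref{filter} gives $x^{\wedge(d+e-1)}=0$.

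Example \ref{optimal} shows that equality occurs.
\end{Proof}

\subsection{Uniform bounds}

To obtain a bound which is uniform over $\Spec R$, we need an estimate in mixed characteristic which does not depend on the ramification of $p$.

\begin{Proposition}\label{CM}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$, with a parameter ideal $(t_1,\dots,t_d)$ of colength $e$. Then $\nu(R)\le(d+1)e$.
\end{Proposition}
\begin{Proof}
By Lemma \ref{vnull}(4) we may pass to a flat local extension whose closed fiber is a field. So we may assume that $R$ is complete, with algebraically closed residue field $k$. If $d=0$, apply Corollary \ref{formal}(3) and Lemma \ref{vnull}(4) to $R\to k$. If $d\geq1$ and $k$ has characteristic zero, then $R$ is free of rank $e$ over $k[[t_1,\dots,t_d]]$ and Theorem \ref{sharp} applies.

Suppose then that $k$ has characteristic $p$, and write $\mathbb W$ for Witt vectors. The ring $R$ is finite over $Q=\mathbb W(k)[[t_1,\dots,t_d]]$. By the Auslander--Buchsbaum formula it has a resolution
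$$0\to Q^m\stackrel\phi\longrightarrow Q^m\to R\to0,$$
and modulo the $t_i$ the element $g=\det\phi$ is $p^e$ times a unit. Let $x\in\pi_0P$ be $v$-null over $R$, and regard $y=x^{\wedge e}$ as a class in a perfect $Q$-module. We will show that $y$ dies in every DVR $V$ for which $Q\to V$ is local. Proposition \ref{regular} then shows that the $(d+1)$-st power of $y$ over $Q$ vanishes. Hence so does its $(d+1)$-st power over $R$, as required.

Let $\mathcal O\supseteq V$ be the valuation ring of a completed algebraic closure of the fraction field of $V$, and put $\Lambda=\mathbb W(\mathcal O^\flat)$. (In characteristic $p$, $\mathcal O^\flat=\mathcal O$.) The map $Q\to\mathcal O$ lifts along the canonical surjection $\Lambda\to\mathcal O$, with the $t_i$ going to Teichm\"uller representatives of nonunits. In the Witt ring of the residue field of $\mathcal O$, the image of $g$ is $p^e$ times a unit. By the factorization theorem of Fargues and Fontaine \cite[\S2.2 and Th\'eor\`eme 2.4.1]{FF}, such an element of $\Lambda$ is a unit times a product $\xi_1\cdots\xi_e$, where $\xi_i=p-[a_i]$ for nonunits $a_i$, possibly zero. Moreover each $\Lambda/\xi_i$ is a valuation ring with algebraically closed fraction field. The domain $\Lambda$ is $\xi_i$-adically separated, so $\Lambda_{(\xi_i)}$ is a DVR.

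Since $g\ne0$ in $\Lambda$, the algebra $N=R\wedge_Q\Lambda$ is the ordinary cokernel of $\phi$ on $\Lambda^m$. The adjugate of $\phi$ embeds it in $(\Lambda/g)^m$. The set $\Sigma$ of elements divisible by no $\xi_i$ consists of nonzerodivisors on $\Lambda/g$. So $N$ embeds in $\Sigma^{-1}N$, which is an Artinian ring of length $e$ whose residue fields are the fraction fields of the $\Lambda/\xi_i$. The image of $N$ in such a field is finite over $\Lambda/\xi_i$, hence equal to it.

Intersecting a composition series of $\Sigma^{-1}N$ with $N$, we obtain a filtration with $e$ subquotients, each a module over a valuation ring over $R$. By Lemmas \ref{vnull}(1) and \ref{filter}, $y$ dies in $N$. This says that $y$, as a class over $Q$, dies in $\Lambda$. It therefore dies in $\mathcal O$, and by faithful flatness in $V$.
\end{Proof}

\begin{Proposition}\label{descendable}
Let $R$ be Noetherian of dimension $d<\infty$. If $\nu(R'/R)=n<\infty$, then $j_{n(d+1)}$ is null.
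\end{Proposition}
\begin{Proof}
The module $R^{\vee\vee}=\Hom(R^\vee,\QZ)$ is flat and $R\to R^{\vee\vee}$ is pure, so its cokernel $F$ is flat. The composite $\I^{\wedge n}\to R\to R^{\vee\vee}$ corresponds to the character $\pi_0(\I^{\wedge n}\wedge_RR^\vee)\to R^\vee\to\QZ$, which is zero. So $j_n$ factors through $\Sigma^{-1}F\to R$, and $j_{n(d+1)}$ factors through an element of $\mathrm{Ext}_R^{d+1}(F^{\otimes(d+1)},R)$. This group vanishes, since flat $R$-modules have projective dimension at most $d$ \cite[II.3.2]{RG}.
\end{Proof}

We now quote three results.
\begin{itemize}
\item If a Noetherian ring is complete along an ideal, and the quotient by that ideal has a dualizing complex, then so does the ring (Lyu \cite{Ly}).
\item An integral scheme, separated and of finite type over a ring with a dualizing complex, receives a proper birational map from a Cohen--Macaulay scheme (Kawasaki \cite[Theorem 1.1]{K}).
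\item A finite type $h$-cover of Noetherian rings is descendable (Bhatt--Scholze \cite[Proposition 11.25]{BS}). An example of an $h$-cover is a finite affine open cover of a proper surjection.
\end{itemize}

\begin{Proof}[ (of Theorem \ref{valuative})]
Once $\nu(R)<\infty$ is known, the equivalences follow from Lemma \ref{vnull}(2), Proposition \ref{descendable}, and Lemma \ref{lift} with $R_0=R$. The completion of a semilocal ring is faithfully flat, J-2 and finite dimensional, so we need only treat the J-2 case.

Fix a prime $\fp$, and choose $g\notin\fp$ with $(R/\fp)_g$ regular. We will find $n$ such that, for every $v$-null $x$, the class $x^{\wedge n}$ dies in $R_\fq$ for all $\fq\in V(\fp)\cap D(g)$. This suffices, because finitely many such sets cover $\Spec R$.

Let $\hat R$ be the $\fp$-adic completion of $R_g$. It has a dualizing complex by Lyu's theorem. Applying Kawasaki's theorem to its irreducible components, we get a proper surjection $Y\to\Spec\hat R$ with $Y$ Cohen--Macaulay and finite dimensional. All closed points of $Y$ lie in the inverse image $Y_0$ of $V(\fp\hat R)$, and $Y_0$ is of finite type over $R$.

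We claim that the rings $\mathcal O_{Y,y}$, for $y\in Y_0$, have parameter ideals of bounded colength. Let $Z\subseteq Y_0$ be integral and closed, with generic point $\eta$. Let $z_1,\dots,z_h$ be parameters of $\mathcal O_{Y,\eta}$, generating an ideal of colength $\ell$. On a neighborhood of $\eta$ the scheme $Z$ is regular, by the J-2 hypothesis, and $\mathcal O_Y/(z_1,\dots,z_h)$ has a filtration with $\ell$ subquotients isomorphic to $\mathcal O_Z$. For $y\in Z$ in this neighborhood, adjoin to the $z_i$ lifts of regular parameters of $\mathcal O_{Z,y}$. The resulting ideal has colength at most $\ell$, and it has $h+\dim\mathcal O_{Z,y}\le\dim\mathcal O_{Y,y}$ generators. So it is a parameter ideal, and the claim follows by Noetherian induction.

By Proposition \ref{CM} there is now an integer $b$, independent of $x$, such that $x^{\wedge b}$ dies in the local rings of $Y$ at all closed points. It then dies in the product $R_1$ of the coordinate rings of a finite affine cover of $Y$. By the theorem of Bhatt and Scholze, $c=\nu(R_1/\hat R)$ is finite, and $x^{\wedge bc}$ dies in $\hat R$. For $\fq\in V(\fp)\cap D(g)$ the map $R_\fq\to\hat R_{\fq\hat R}$ is faithfully flat. So $n=bc$ has the required property.
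\end{Proof}

\section{Main isomorphism theorem}

\begin{Theorem}\label{main}
Let $A\to B\stackrel f\to C$ be commutative $S$-algebras, and let $f_M:M^\wedge_B\to M^\wedge_C$ be the natural map.
\begin{enumerate}
\item The following are equivalent: $f_M$ is an equivalence for every $A$-module $M$; it is one for $M=\Theta_B$; $\nu(B\wedge_AC/B)<\infty$.
\item Suppose $A$, $B$ and $C$ are $(-1)$-connected, and put $R=\pi_0B$ and $R'=\pi_0B\otimes_{\pi_0A}\pi_0C$. The following are equivalent: $f_M$ is an equivalence for every bounded below $M$; it is one for $M=\Theta_R$; $\nu(R'/R)<\infty$.
\item If in {\rm (2)} only finitely many homotopy groups of $B$ are nonzero, the conditions in {\rm (1)} and {\rm (2)} are equivalent.
\end{enumerate}
\end{Theorem}

We need two lemmas. The first is a form of the bicosimplicial argument in \cite{C}, and the second uses Postnikov towers in the manner of \cite{Bo}.

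\begin{Lemma}\label{bicos}
Let $B$ and $C$ be $A$-algebras. If every $B^{\wedge(p+1)}\wedge_AM$, $p\ge0$, is $C$-complete, then $M^\wedge_B\to M^\wedge_{B\wedge_AC}$ is an equivalence. If in addition $f:B\to C$ is a map of $A$-algebras, then $f_M$ is an equivalence.
\end{Lemma}
\begin{Proof}
The bicosimplicial module $B^{\wedge(p+1)}\wedge_AC^{\wedge(q+1)}\wedge_AM$ has diagonal $\mathcal T^\cdot_A(M;B\wedge_AC)$. Totalizing first in $q$ gives the first assertion. Given $f$, every $C$-module is $B$-complete, so by symmetry $M^\wedge_C\to M^\wedge_{B\wedge_AC}$ is an equivalence. The map $\mu=(f,1):B\wedge_AC\to C$ induces a left inverse of it, which is therefore an equivalence too. Finally, $f$ is the composite of $B\to B\wedge_AC$ with $\mu$.
\end{Proof}

\begin{Lemma}\label{postnikov}
Let $B$ and $C$ be algebras over $A$, all three $(-1)$-connected. If every ordinary $\pi_0B$-module is $C$-complete, then so is every bounded below $B$-module. Moreover $M^\wedge_B\simeq M^\wedge_{\pi_0B}$ for every bounded below $A$-module $M$.
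\end{Lemma}
\begin{Proof}
The Postnikov sections $N[s]$ of a bounded below $B$-module $N$ are finite extensions of shifted $\pi_0B$-modules, so they are $C$-complete. Smashing with $C^{\wedge(q+1)}$ does not lower connectivity, so $C^{\wedge(q+1)}\wedge_AN\simeq\holim_sC^{\wedge(q+1)}\wedge_AN[s]$. Hence $N^\wedge_C\simeq\holim_sN[s]^\wedge_C\simeq N$. For the last assertion take $C=\pi_0B$ and apply Lemma \ref{bicos}.
\end{Proof}

\begin{Proof}[ (of Theorem \ref{main})]
If $N$ is a $B$-module, then $N\simeq N^\wedge_B$, so $f_N$ is an equivalence if and only if $N$ is $C$-complete. By (\ref{bc}), this means that $N$ is $(B\wedge_AC)$-complete as a $B$-module. If that holds for all $N$, then $f_M$ is an equivalence for all $M$ by Lemma \ref{bicos}. So (1) follows from Theorem \ref{descent} applied to $B\to B\wedge_AC$.

For (2), let $N$ be an ordinary $R$-module. By (\ref{bc}), $N^\wedge_C$ is the completion of $N$ along $R\to R\wedge_AC$. By Lemma \ref{postnikov}, this is its completion along $R\to\pi_0(R\wedge_AC)=R'$. So if $f_M$ is an equivalence for the ordinary module $M=\Theta_R$, then $\nu(R'/R)<\infty$ by Theorem \ref{descent}. If $\nu(R'/R)<\infty$, the same theorem shows that every ordinary $R$-module is $C$-complete. Then so is every bounded below $B$-module, and Lemma \ref{bicos} shows that $f_M$ is an equivalence for all bounded below $M$. The remaining implication is trivial.

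In (3), Lemma \ref{filter} applied to the Postnikov filtration of $B$ gives $\nu(R/B)<\infty$. By Corollary \ref{formal}(1),
$$\nu(B\wedge_AC/B)\le\nu(R'/B)\le\nu(R/B)\,\nu(R'/R).$$
So the conditions in (2) imply those in (1), and the converse is clear.
\end{Proof}

\begin{Corollary}
Let $A\to B\stackrel f\to C$ be $(-1)$-connected. Consider the statement that $f_M$ is an equivalence for all bounded below $M$.
\begin{enumerate}
\item It holds whenever $\pi_0f$ has finite exponent, with no hypothesis on $\pi_0A\to\pi_0B$.
\item If $\pi_0A\to\pi_0B$ and $\pi_0f$ are onto, it holds if and only if $\ker\pi_0f$ is a nilpotent ideal.
\item If $\pi_0B$ is as in Theorem \ref{valuative}, it holds if and only if, for every homomorphism from $\pi_0B$ to a DVR $V$, the composite $\pi_0A\to V$ lifts to $\pi_0C$.
\end{enumerate}
\end{Corollary}
\begin{Proof}
The map $\pi_0f$ factors as $R\to R'\to\pi_0C$, and $R'=\pi_0C$ in case (2). So (1) and (2) follow from Corollary \ref{formal}. The condition in (3) says that $R\to R'$ is a $v$-cover.
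\end{Proof}

We can also compare two algebras with no map between them.

\begin{Corollary}\label{classify}
Let $B$ and $C$ be algebras over $A$, all three $(-1)$-connected. On bounded below $A$-modules, the functors $M^\wedge_B$ and $M^\wedge_C$ are naturally equivalent under $M$ if and only if $\pi_0B\otimes_{\pi_0A}\pi_0C$ has finite exponent over both $\pi_0B$ and $\pi_0C$. If $\pi_0B$ and $\pi_0C$ are as in Theorem \ref{valuative}, this happens if and only if the same homomorphisms from $\pi_0A$ to DVRs lift to $\pi_0B$ and to $\pi_0C$.
\end{Corollary}
\begin{Proof}
As in the proof of Theorem \ref{main}, the two exponents are finite exactly when all bounded below $B$-modules are $C$-complete and all bounded below $C$-modules are $B$-complete. This is clearly necessary. By Lemma \ref{bicos}, it identifies both functors with $M^\wedge_{B\wedge_AC}$. In the last assertion, one direction is Lemma \ref{lift} and the other is Theorem \ref{valuative}.
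\end{Proof}

\section{Examples}

\begin{Example}\label{ku}{\em
Let $A=B=ku$ and $C=\mathbb Z$, which is the cofiber of the Bott map. Then $C\wedge_AKU\simeq*$, so $KU^\wedge_C\simeq*$, while $KU^\wedge_B\simeq KU$. Thus \cite[Theorem 6.1]{C}, which is stated for all modules, requires a boundedness hypothesis, and the conditions in parts (1) and (2) of Theorem \ref{main} differ in general.}
\end{Example}

\begin{Example}{\em
Every integral extension of a Noetherian ring is a $v$-cover. So if $R$ is a domain as in Theorem \ref{valuative}, the map to its absolute integral closure $R^+$ is descendable, and completion along it changes no module. By contrast, $\mathbb Z\to\mathbb Z[1/p]\times\mathbb F_p$ is surjective on prime ideals but is not a $v$-cover.}
\end{Example}

\begin{Example}\label{optimal}{\em
Let $T$ be a complete regular local ring with regular parameters $t_1,\dots,t_d$, and put
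$$R=T[y]/(y^e-t_1^{de+1}),\qquad\fa=(t_1^d,\dots,t_d^d),\qquad u=t_1\cdots t_d.$$
Since $u^d\in\fa^d$ and $y^e\in\fa^e$, both $u$ and $y$ lie in $\overline\fa$. But $u^{d-1}y^{e-1}\ne0$ in $R/\fa=(T/(t_1^d,\dots,t_d^d))[y]/(y^e)$. By Lemma \ref{vnull}(3) and the upper bound of Theorem \ref{sharp}, $\nu(R)=d+e-1$. The $v$-cover $R\to R^v$ has exactly this exponent.}
\end{Example}

\begin{Example}{\em
Neither of the hypotheses ``finite dimensional'' and ``J-2'' can be removed from Theorem \ref{valuative}. Nagata's infinite dimensional Noetherian ring is regular and excellent \cite{Ta}. For arbitrarily large $d$ it has a maximal ideal generated by $d$ of the polynomial variables. The computation above, with $e=1$, gives $\nu(R)=\infty$.

Hochster's construction \cite{Ho}, applied to the rings $k[t^a,t^{a+1}]$ for $a\ge2$, gives a one dimensional Noetherian domain $R$ whose local rings at maximal ideals are these singularities, after extension of the ground field. Here $t^{a+1}\in\overline{(t^a)}$ but $(t^{a+1})^{a-1}\notin(t^a)$, so again $\nu(R)=\infty$. (Compare \cite[Example 10.6]{D}.) In both cases $R\to R^v$ is a $v$-cover along which $\Theta_R$ is not complete.}
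\end{Example}

\begin{Example}{\em
Corollary \ref{formal}(2) suggests an underived criterion: that $R\to R'$ has finite exponent as soon as the kernels of all the maps $E\to E\otimes_RR'$ are nilpotent. This is false, even if they all have square zero.

Let $G=\mathbb Z/2$ act on $R'=\mathbb F_2[s_i,t_i:i\ge1]$ by interchanging $s_i$ and $t_i$. Let $R$ be the ring of invariants, and let $\mathfrak t\subseteq R$ be the image of the trace. Let $K$ be the kernel of $E\to E\otimes_RR'$. The $R$-linear maps $r'\mapsto\mathrm{Tr}(rr')$ show that $\mathfrak tK=0$. The quotient $\mathbb F_2[s_i]$ of $R'$ obtained by setting $t_i=s_i$ is free over $R/\mathfrak t=\mathbb F_2[s_it_i]$, so $K\subseteq\mathfrak tE$. Hence $K^2=0$.

Now put $z_i=s_i+t_i\in R$. For $m\geq2$, let $M$ be the \v Cech complex of the open set $D(z_1)\cup\dots\cup D(z_m)$ of $\Spec R$, and put $M'=R'\wedge_RM$. Over this open set $R'$ is $G$-Galois, so $M\simeq(M')^{hG}$. The $z_i$ form a regular sequence in $R'$, so the cofiber of $R'\to M'$ is concentrated in cohomological degree $m-1$. Also $\mathbb F_2$ is an equivariant summand of $R'$. It follows that the ring homomorphism $H^*(G;\mathbb F_2)\to H^*(M)$ is injective in degrees at most $m-1$. The image $\tau$ of the generator of degree one dies in $R'$, and $\tau^{m-1}\ne0$. By Lemma \ref{exponent}(2), $\nu(R'/R)\ge m$ for every $m$.}
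\end{Example}

\end{document}
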